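# Near-optimal bounds for active learning of multi-index models via $\ell_2$ augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In active regression the data points are known, and each label has to be requested. For single-index models $x\mapsto f(\langle w,x\rangle)$ in $d$ dimensions with a Lipschitz link $f$, it is known that $\tilde O(d/\varepsilon^2)$ labels suffice, for arbitrary data and arbitrary labels. The extension to several indices has remained open. We resolve it for the squared loss, up to logarithmic factors. With $k$ indices and a known link, $O(dk/\varepsilon^2)$ labels suffice, and this is nearly optimal. With an unknown link and fixed $k\ge2$, the optimal number is $\tilde\Theta(d/\varepsilon^2+\varepsilon^{-k})$. Two rounds of queries attain this bound, whereas one round needs $\Omega(d\varepsilon^{-k})$ labels. The same algorithm learns every Lipschitz multi-index class of pseudo-dimension $\Delta$ from $O(\varepsilon^{-2}(d+\Delta)\log d)$ labels, where one round can require $\Omega(\varepsilon^{-2}d\Delta)$. It learns importance scores from a first batch of labels and augments them with $\ell_2$ leverage scores, following an idea of Munteanu and Omlor (2024). As an application, ReLU networks of bounded depth can be learned from a number of labels nearly linear in their number of parameters.

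## 1 Introduction

Labels are often the expensive part of a regression problem. When a network is trained to imitate a simulation, for instance, inputs cost nothing, but each label requires a run of the simulator. Active regression asks how few labels suffice if the learner may choose which ones to see.

**General setting.** We are given a matrix $A\in\mathbb R^{n\times d}$ with rows $a_i^\top$. A label vector $b\in\mathbb R^n$ is hidden, and a query reveals one of its entries. Nothing is assumed about $A$ or $b$. A *round* is a batch of queries that is fixed before any of its answers is seen.

**Multi-index models.** A $k$-index model predicts $y_i=f(W^\top a_i)$, where $W\in\mathbb R^{d\times k}$. The *link* $f\colon\mathbb R^k\to\mathbb R$ is 1-Lipschitz for the Euclidean norm and satisfies $f(0)=0$. It ranges over a given family, and it is *known* if this family has one member. The *size* of the model is $\rho(y)=\|AW\|_F$. Our main result uses only the following property of these models.

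**Definition 1.1 (model class).** A model class is a set $\mathcal H\subseteq\mathbb R^n$ with a size function $\rho$, such that $0\in\mathcal H$ and $\rho(0)=0$. For every $y\in\mathcal H$ there must be a matrix $W$, with any number of columns, such that
$$|y_i|\le\|W^\top a_i\|_2\ \text{ for all } i,\qquad \|AW\|_F\le\rho(y).$$
Different representations of one vector count as different models.

An algorithm *learns* $\mathcal H$ if, for every $b$, with probability at least $0.9$ it returns $\hat y\in\mathcal H$ with
$$\|\hat y-b\|_2^2\le(1+\varepsilon)\|y-b\|_2^2+\varepsilon\rho(y)^2\qquad\text{for all }y\in\mathcal H.\tag{1}$$
For $k=1$ this is the guarantee of Li and Tai (2025). The additive term cannot be dropped even for one ReLU neuron (Gajjar et al., 2023).

**Importance sampling.** The $\ell_2$ leverage scores $\tau_i=a_i^\top(A^\top A)^+a_i$ sum to at most $d$, and every model satisfies $y_i^2\le\tau_i\rho(y)^2$. They thus act as sensitivities. The sensitivity framework (Feldman and Langberg, 2011) multiplies their total by the pseudo-dimension $\Delta$ of the class, which leads to sample sizes of order $d\Delta/\varepsilon^2$. Gajjar et al. (2024) avoided this product for a single index and proposed multi-index models as a next step.

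**Question 1.2.** *How many labels are needed to learn multi-index models? In particular, can the product $d\Delta$ be replaced by the sum $d+\Delta$?*

### 1.1 Our contribution

We first show that the product is unavoidable for one-round algorithms, which include leverage score sampling.

**Theorem 1.3 (informal restatement of Theorem B.2).** *The lower bounds in Table 1 hold in the worst case over the data and the class.*

Our main result shows that a second round removes the product.

**Theorem 1.4 (informal restatement of Theorem G.1).** *Every model class of pseudo-dimension $\Delta$ can be learned in two rounds from $O(\varepsilon^{-2}(d+\Delta)\log(2d))$ labels.*

The analysis also covers classes of unbounded pseudo-dimension.

**Theorem 1.5 (informal restatement of Theorem H.1).** *With a known link, $k$-index models can be learned in one round from $O(dk/\varepsilon^2)$ labels. For fixed $k$ and any family of links, two rounds and $\tilde O(d/\varepsilon^2+\varepsilon^{-k})$ labels suffice. The latter bound also holds for sums of arbitrarily many such models.*

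| Class | Upper bound | Lower bound, any rounds | Lower bound, one round |
|---|---|---|---|
| Known link | $O(dk/\varepsilon^2)$ | $\tilde\Omega(dk/\varepsilon^2)$ | $\tilde\Omega(dk/\varepsilon^2)$ |
| Unknown link, $k=1$, constant $\varepsilon$ | $O(d\log d+\log n)$ | $\Omega(d+\log\frac nd)$ | $\Omega(d\log\frac nd)$ |
| Unknown link, fixed $k\ge2$ | $\tilde O(d/\varepsilon^2+\varepsilon^{-k})$ | $\tilde\Omega(d/\varepsilon^2+\varepsilon^{-k})$ | $\Omega(d\varepsilon^{-k})$ |
| Pseudo-dimension $\Delta$ | $O((d+\Delta)\log(2d)/\varepsilon^2)$ | $\Omega((d+\Delta)/\varepsilon^2)$ | $\Omega(d\Delta/\varepsilon^2)$ |

*Table 1. Numbers of labels. The first upper bound uses one round, and the others use two. A tilde hides logarithms of $n,d,k,1/\varepsilon$.*

### 1.2 Comparison to related work

For linear regression, $O(d/\varepsilon)$ labels suffice (Chen and Price, 2019). Musco et al. (2022) treat other norms.

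For one neuron, Gajjar et al. (2023) obtained a bound quadratic in $d$, with a constant in place of $1+\varepsilon$. Gajjar et al. (2024) made it nearly linear and allowed unknown links. Li and Tai (2025) proved (1) for a known link with $\tilde O(d/\varepsilon^2)$ labels, together with a nearly matching lower bound. In et al. (2026) treat unknown links under $\ell_p$ losses. All of these works concern $k=1$, and we are not aware of comparable bounds for $k\ge2$. Bounds for general nonlinear classes (Adcock et al., 2023) have the product form described above.

Our results also improve the case $k=1$ for the squared loss. For a known link we remove all logarithmic factors. For an unknown link, the earlier bounds multiply $d$ by a power of $\log n$. We show that a factor of this kind is necessary in one round, and that it becomes an additive term in two.

Our central idea comes from Munteanu and Omlor (2024). They proposed mixing $\ell_p$ sensitivities with $\ell_2$ leverage scores and a uniform term. The sample then also has a spectral property, which can control the entropy in a chaining argument. We use this idea, but none of their theorems.

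Several other ingredients have precedents.

- Adapting queries to the size of observed labels appears in Sabato and Munos (2014).
- Learning a sampling distribution by regret minimization appears in Borsos et al. (2018). We use matrix multiplicative weights (Tsuda et al., 2005; Arora and Kale, 2007), and the matrix we seek resembles the scatter estimator of Tyler (1987).
- Sampling only the linear term of a squared loss is the principle of quasi-regression (An and Owen, 2001).
- Penalizing the model size, and proving lower bounds by hiding a few nonzero labels, follow the active regression papers above.

## 2 New label complexity bounds

In the expansion of $\|y-b\|_2^2$, the term $\|y\|_2^2$ needs no labels and $\|b\|_2^2$ does not depend on $y$. It therefore suffices to estimate $\langle y,b\rangle$ for all models at once.

Suppose that the rows form $d$ orthogonal blocks and that $b$ is supported on one of them. Leverage score sampling spends only a $1/d$ fraction of its budget on that block. Sampling in proportion to $b_i^2$ would be better, but these values are unknown. We learn a substitute of the form $a_i^\top Ma_i$, which can be evaluated on unlabeled rows.

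Assume that $A^\top A=I$ and that no row is zero, so that $\tau_i=\|a_i\|_2^2>0$. For a large absolute constant $C_0$, put
$$\gamma=\varepsilon/C_0,\qquad K=d/\gamma^2,\qquad T=\lceil200K\ln(3d)\rceil,\qquad \mu_i=\tau_i/d.$$

**Algorithm** (with a parameter $m\ge T$).

1. *Round one.* Draw $2T$ independent indices from $\mu$ and query their labels.
2. Let $B^2$ be the average of $b_i^2/\mu_i$ over the first $T$ draws. For $x\ge0$ define
$$\omega_i(x)=\frac{b_i^2}{B^2x+\gamma^2b_i^2},\qquad\text{with }\omega_i\equiv0\text{ if }b_i=0.$$
3. For $t=1,\dots,T$, let $i$ be draw number $T+t$, and set
$$M_t=\frac{\exp(\sum_{t'<t}G_{t'})}{\operatorname{tr}\exp(\sum_{t'<t}G_{t'})},\qquad G_t=\gamma^2\,\omega_i(a_i^\top M_ta_i)\,\frac{a_ia_i^\top}{\tau_i}.$$
Put $M=\frac1T\sum_tM_t$. The *label scores* are $\varsigma_i=a_i^\top Ma_i$. They sum to $\operatorname{tr}M=1$.
4. *Round two.* Draw and query $m$ independent indices $i_1,\dots,i_m$ from
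$$q_i=\frac13\Big(\varsigma_i+\frac{\tau_i}d+\frac1n\Big).$$
Call row $i$ *kept* if $\gamma^2b_i^2\le B^2q_i$, and *dropped* otherwise. Let $b^\circ$ equal $b$ on kept rows and $0$ on dropped rows. Set $c_j=b^\circ_{i_j}/q_{i_j}$ and $\tilde b=\frac1m\sum_jc_je_{i_j}$.
5. Return a model that minimizes $\|y-\tilde b\|_2^2+\frac\varepsilon8\rho(y)^2$.

Steps 1–4 take polynomial time. Step 5 is a penalized fit to fully known labels, for which we claim no efficient algorithm.

### 2.1 Outline of the analysis

**Learning the label scores.** Round one ensures that the estimator $\langle y,\tilde b\rangle$ has small variance and small bias for every model. Both requirements are matrix inequalities in dimension $d$. Their cost is therefore $O(d\log(2d)/\varepsilon^2)$ labels, however rich the class is (Appendix D).

**Bounding by a Rademacher process.** Small variance alone does not give a uniform bound. The leverage term in $q_i$ bounds each matrix $c_j^2a_{i_j}a_{i_j}^\top$, so the spectral variance bound carries over to the sample. This is the role of the $\ell_2$ augmentation (Appendix E).

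**Bounding the entropy.** On such a sample, models of size one lie in a Euclidean ball of radius $O(\|b\|_2)$ instead of $O(\sqrt d\,\|b\|_2)$. Chaining then pays for the complexity of the class without a factor $d$ (Appendix F).

## 3 Application to neural networks

Consider a ReLU architecture with $P\ge d$ parameters and $\ell$ layers, and let $A$ contain a column of ones. A network computes $y_i=h(W^\top a_i)$, where $W$ is its first layer and $h$ is the remaining map. Since
$$y_i^2\le2\operatorname{Lip}(h)^2\|W^\top a_i\|_2^2+2h(0)^2,$$
these networks form a model class with $\rho^2=2\operatorname{Lip}(h)^2\|AW\|_F^2+2n\,h(0)^2$. Their pseudo-dimension is $O(P\ell\log P)$ (Bartlett et al., 2019). Theorem 1.4 therefore gives the following.

**Corollary 3.1.** *These networks can be learned in two rounds from $O(\varepsilon^{-2}P\ell\log^2P)$ labels, with all layers unknown.*

For one hidden layer the width does not matter, and the activations may be unknown too. By Theorem H.1, the sums $\sum_lf_l(\langle w_l,x\rangle)$ with size $\sum_l\|Aw_l\|_2$ can be learned from $O(\varepsilon^{-2}(d\log(2d)+\log(n/\varepsilon)))$ labels.

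## 4 Conclusion and open directions

We have determined the worst-case label complexity of multi-index regression under the squared loss up to logarithmic factors, for known links and for unknown links with fixed $k$. Two rounds are enough, and for unknown links one round is not.

Three questions remain. Our proof uses the squared loss and does not cover other $\ell_p$ losses. If the output may lie outside the class, our lower bounds lose up to a factor $1/\varepsilon$, and better algorithms may exist. Finally, it would be useful to identify natural conditions under which Step 5 is efficient.

## References

- Adcock, Cardenas, Dexter (2023). CS4ML: A general framework for active learning with arbitrary data based on Christoffel functions. *NeurIPS*.
- An, Owen (2001). Quasi-regression. *J. Complexity*.
- Arora, Kale (2007). A combinatorial, primal-dual approach to semidefinite programs. *STOC*.
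- Bartlett, Harvey, Liaw, Mehrabian (2019). Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. *JMLR*.
- Borsos, Krause, Levy (2018). Online variance reduction for stochastic optimization. *COLT*.
- Chen, Price (2019). Active regression via linear-sample sparsification. *COLT*.
- Feldman, Langberg (2011). A unified framework for approximating and clustering data. *STOC*.
- Gajjar, Hegde, Musco (2023). Active learning for single neuron models with Lipschitz non-linearities. *AISTATS*.
- Gajjar, Tai, Xu, Hegde, Li, Musco (2024). Agnostic active learning of single index models with linear sample complexity. *COLT*.
- In, Li, Tai, Wu (2026). Active regression for single-index models with unknown link functions. arXiv:2608.01287.
- Li, Tai (2025). Near-optimal active regression of single-index models. *ICLR*.
- Maurer (2016). A vector-contraction inequality for Rademacher complexities. *ALT*.
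- Munteanu, Omlor (2024). Optimal bounds for $\ell_p$ sensitivity sampling via $\ell_2$ augmentation. *ICML*.
- Musco, Musco, Woodruff, Yasuda (2022). Active linear regression for $\ell_p$ norms and beyond. *FOCS*.
- Sabato, Munos (2014). Active regression by stratification. *NeurIPS*.
- Srebro, Sridharan, Tewari (2010). Smoothness, low noise and fast rates. *NeurIPS*.
- Tropp (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.*
- Tsuda, Rätsch, Warmuth (2005). Matrix exponentiated gradient updates for on-line learning and Bregman projection. *JMLR*.
- Tyler (1987). A distribution-free M-estimator of multivariate scatter. *Ann. Statist.*
- van der Vaart, Wellner (1996). *Weak Convergence and Empirical Processes*. Springer.

## A Setting

Throughout, $0<\varepsilon\le1/32$. We write $\|\cdot\|$ for the Euclidean norm, $C$ for absolute constants, and $C_k$ for constants depending only on $k$. The pseudo-dimension of $\mathcal H$ is the largest number of rows $i$ for which there are thresholds $t_i$ such that the indicators $\mathbf 1[y_i>t_i]$, $y\in\mathcal H$, take all patterns.

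For the upper bounds, we replace $A$ by an orthonormal basis of its column space. This preserves the set of products $AW$ and does not increase $d$. We also delete zero rows, since they add the same amount to both losses in (1). Then
$$0<\tau_i\le1,\qquad\sum_i\tau_i=d,\qquad\|AW\|_F=\|W\|_F,\qquad\|y\|\le\rho(y).$$

The minimum in Step 5 need not be attained. We allow an additive error of $\frac\varepsilon{16}$ times the largest squared label seen, which is at most $\frac\varepsilon{16}\|b\|^2$. If all labels seen are zero, then $\hat y=0$ is an exact minimizer.

## B Lower bounds against one-round and adaptive sampling

Split the rows into $D$ blocks, each consisting of $s$ groups of $g$ rows. Choose one block uniformly at random. In each of its groups, choose a uniformly random row and label it with a random sign, all independently. All other labels are zero, so $\|b\|^2=s$.

Put $\eta=4\varepsilon$. If $\eta b$ is a model with $\rho^2\le s$, then (1) implies
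$$\|\hat y-b\|^2\le(1+\varepsilon)(1-\eta)^2s+\varepsilon s\le(1-5\varepsilon)s.\tag{2}$$

**Lemma B.1.** *Suppose that an algorithm makes at most $Q$ queries and achieves (2) with probability $0.9$. Let $x=\lceil5s/8\rceil$ if its output always satisfies $\|\hat y\|_\infty\le\eta$, and $x=\lceil5\varepsilon s\rceil$ otherwise. Then $Q\ge0.4\,g\max\{x,D\}$. If it uses one round, then $Q\ge0.8\,gxD$.*

*Proof.* Let $X$ be the number of nonzero labels found. Given the transcript and the support of $b$, the unseen signs are uniform. With conditional probability at least $1/2$, the sum of $\hat y_ib_i$ over unqueried rows is therefore at most zero. In that case $\|\hat y-b\|^2\ge s-X$. If also $\|\hat y\|_\infty\le\eta$, then
$$\|\hat y-b\|^2\ge s-X+(1-\eta)^2X\ge s-8\varepsilon X.$$
In both cases (2) fails when $X<x$. Hence $\Pr[X\ge x]\ge0.8$ and $\mathbf EX\ge0.8x$.

Each fixed row has a nonzero label with probability $1/(gD)$. For one round this gives $\mathbf EX\le Q/(gD)$, which proves the last claim.

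Now fix the coins of an adaptive algorithm. It follows a fixed sequence of queries until it finds a nonzero label. Thus $0.8\le\Pr[X\ge1]\le Q/(gD)$.

Finally, fix the coins, the chosen block, and the labels outside one of its groups. In that group the algorithm follows a fixed list of $t\le g$ distinct rows until it finds the nonzero label. It succeeds with probability $t/g$. Its expected number of queries there is at least $\sum_{v=0}^{t-1}(1-v/g)\ge t/2$. Summing over the groups gives $Q\ge\frac g2\mathbf EX\ge0.4gx$. ∎

**Theorem B.2.** *In each of the following cases, there are a matrix with $d$ columns and a class for which learning needs the stated number of labels.*

(a) *Pseudo-dimension at most $\Delta$: $\Omega((d+\Delta)/\varepsilon^2)$, and $\Omega(d\Delta/\varepsilon^2)$ in one round.*

(b) *A known link, if $d\ge C\log(k/\varepsilon)$: $\Omega\big(dk/(\varepsilon^2\log^2(k/\varepsilon))\big)$.*

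(c) *A family of links, if $d\ge k$: $\Omega(L^k)$, and $\Omega(dL^k/k)$ in one round, where $L=\lfloor1/(8\varepsilon\sqrt k)\rfloor$.*

(d) *All links, if $k=1$ and $n\ge4d$: $\Omega(d+\log(n/d))$, and $\Omega(d\log(n/d))$ in one round.*

*If arbitrary vectors are allowed as outputs, then (d) still holds and (a)–(c) lose at most a factor $O(1/\varepsilon)$.*

*Proof.* We apply Lemma B.1, padding with zero rows or columns where needed. In (a)–(c), all models will be bounded by $\eta$. We use the fact that a 1-Lipschitz function on a subset of $\mathbb R^k$ extends to $\mathbb R^k$, and that clipping the extension to $[-\eta,\eta]$ keeps it 1-Lipschitz. In (a) and (b) we take $g=\lfloor1/(32\eta^2)\rfloor=\Theta(\varepsilon^{-2})$.

(a) Take $D=d$ and $s=\Delta$. The rows of block $J$ are distinct vectors $\lambda e_J$ with $\lambda\in[1,2]$. Let $\mathcal H$ consist of $0$ and all vectors $\eta b$. The choice $W=\eta e_J$ gives $\rho^2\le4\eta^2sg\le s$. If $t$ rows are shattered, some pattern differs from that of the zero vector on all of them. It needs $t$ nonzero entries, so $t\le\Delta$.

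(b) Take $D=1$, $k'=\lfloor k/2\rfloor$ and $s_0=\lfloor k'/\log_2(2g)\rfloor$.

Suppose first that $s_0\ge1$, and put $p=\lceil\log_2(gs_0+1)\rceil\le k'$. By a volume comparison, the unit ball of $\mathbb R^p$ contains $2^p$ points at pairwise distance at least $1/2$, one of them the origin. Choose nonzero points $u_1,\dots,u_{gs_0}$ among them. In the same way, choose $1/2$-separated points $z_\pi$ in the unit ball of $\mathbb R^{k'}$, one for each of the $(2g)^{s_0}\le2^{k'}$ labelings $\pi$ of $s_0$ groups.

Let $A$ be block diagonal, with $\lfloor d/(p+1)\rfloor$ copies of the matrix with rows $(1,u_v)$. Each copy holds $s_0$ groups. Define
$$f(0)=0,\qquad f\big(4\eta(z_\pi,u_v)\big)=\eta\pi_v,$$
where the arguments are padded to $k$ coordinates. These arguments are $2\eta$-separated, so $f$ extends to a link bounded by $\eta$.

Given $b$, let $W$ send the row $(1,u_v)$ of a copy labeled $\pi$ to $4\eta(z_\pi,u_v)$. This realizes $\eta b$ with $\rho^2\le32\eta^2sg\le s$. The lemma gives $Q=\Omega(gs_0d/p)$, as claimed.

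If $s_0=0$, then $k=O(\log(1/\varepsilon))$ and one index suffices. Choose unit vectors $u_1,\dots,u_g$ in dimension $p=O(\log(2g))$ with $|\langle u_v,u_{v'}\rangle|\le1/2$ for $v\ne v'$. Let $A$ be block diagonal with $s=\lfloor d/p\rfloor$ copies of these rows, one group per copy. Take
$$f(t)=\operatorname{sign}(t)\min\{\eta,(|t|-\eta)_+\}.$$
On a copy whose row $v$ has label $\pm1$, put $w=\pm2\eta u_v$. This realizes $\eta b$ with $\rho^2\le4\eta^2sg\le s$. Hence $Q=\Omega(d/(\varepsilon^2\log(1/\varepsilon)))$.

(c) Take $g=1$, $s=L^k$ and $D=\lfloor d/k\rfloor$. Each block is the grid $\{1,\dots,L\}^k$ in its own $k$ coordinates. The family consists of all links bounded by $\eta$. Let $W$ be $2\eta$ times the projection onto the coordinates of the chosen block. The images of its rows and the origin are $2\eta$-separated, and all other rows go to the origin. So some link realizes $\eta b$, and $\rho^2\le4\eta^2kL^2s\le s$.

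(d) It suffices to treat $\varepsilon=1/32$. Take $g=1$, $D=d$ and $s=\lfloor\log_4(n/d)\rfloor$. For $0\le t<s$, represent row $t$ of block $J$ by $4^t$ copies of $2^{-t}e_J$, each labeled $2^{-t}b_{J,t}$. For the chosen block $J$, put $w=4\eta e_J$ and $f(4\eta2^{-t})=\eta2^{-t}b_{J,t}$. Together with $f(0)=0$ this is 1-Lipschitz, and $\rho^2=16\eta^2s\le s$. Thus (1) bounds the loss on the copies by $(1-5\varepsilon)s$.

Replace the predictions on each set of copies by $2^t$ times their mean. By Jensen's inequality, the resulting vector satisfies (2) for $b$. Lemma B.1 for arbitrary outputs completes the proof. ∎

## C Preliminaries

We use the following standard results. The $\sigma_j$ and $\sigma_{jl}$ are independent random signs.

**(P1)** (Golden–Thompson and Lieb; see Tropp, 2015, Chapter 3.) For symmetric matrices $H,X$, we have $\operatorname{tr}e^{H+X}\le\operatorname{tr}(e^He^X)$. If $X$ is random and $H$ is fixed, then $\mathbf E\operatorname{tr}e^{H+X}\le\operatorname{tr}\exp(H+\log\mathbf Ee^X)$.

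**(P2)** (Tropp, 2015, Theorem 5.1.1.) For independent $d\times d$ matrices with $0\preceq X_j\preceq RI$,
$$\mathbf E\lambda_{\max}\Big(\sum_jX_j\Big)\le2\lambda_{\max}\Big(\sum_j\mathbf EX_j\Big)+R\ln d.$$

**(P3)** (Dudley's bound; see Srebro et al., 2010.) Let $V\subset\mathbb R^m$ lie in the unit ball of the norm $\|v\|/\sqrt m$, and let $N(u)$ be its covering number at radius $u$ in that norm. For $0\le\alpha\le1/2$,
$$\mathbf E\sup_{v\in V}\Big|\frac1m\sum_j\sigma_jv_j\Big|\le C\alpha+\frac C{\sqrt m}\int_\alpha^1\sqrt{\ln(2N(u))}\,du.$$

**(P4)** (van der Vaart and Wellner, 1996, Theorem 2.6.7.) Let a class have pseudo-dimension at most $\Delta$, where $\Delta\ge1$, and pointwise envelope $F$. For every finite measure $\nu$ and $0<u<1$, it has an $L_2(\nu)$-cover of radius $u\|F\|_{L_2(\nu)}$ with at most $(2/u)^{C\Delta}$ elements.

**(P5)** (van der Vaart and Wellner, 1996, Theorem 2.7.1.) Restricted to the Euclidean ball of radius $R$ around $0$ in $\mathbb R^k$, the set of all links has a cover of radius $uR$ in the supremum norm with at most $\exp(C_ku^{-k})$ elements, for $0<u\le1$.

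**(P6)** (Maurer, 2016.) For 1-Lipschitz maps $h_j\colon\mathbb R^k\to\mathbb R$ and a bounded set of tuples $(z_1,\dots,z_m)$ with $z_j\in\mathbb R^k$,
$$\mathbf E\sup_z\sum_j\sigma_jh_j(z_j)\le\sqrt2\,\mathbf E\sup_z\sum_{j,l}\sigma_{jl}z_{jl}.$$

## D Learning the label scores

The norm of $b$ cannot be estimated from few labels, but a truncated version of it can. For $\beta\ge0$ define
$$\phi(\beta)=\sum_{i:\,b_i\ne0}\min\{b_i^2/\beta,\;K\mu_i\},$$
where $b_i^2/0=\infty$. This function is continuous and nonincreasing, and it tends to zero at infinity.

**Lemma D.1.** *With probability at least $0.98$, both $B\le10\|b\|$ and $\phi(B^2)\le2$.*

*Proof.* Since $\mathbf EB^2=\|b\|^2$, Markov's inequality gives the first bound with probability $0.99$.

The second bound is automatic if $\phi(0)\le2$. Otherwise choose $\beta>0$ with $\phi(\beta)=2$. For $i\sim\mu$, the variable $\min\{b_i^2/(\beta\mu_i),K\}$ has mean $2$ and variance at most $2K$. By Chebyshev's inequality, its average over $T$ draws is at least $1$ with probability at least $1-2K/T\ge0.99$. Then $B^2\ge\beta$, so $\phi(B^2)\le2$. ∎

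**Lemma D.2.** *Condition on a value of $B$ with $\phi(B^2)\le2$. With probability at least $0.99$,*
$$\sum_{i\text{ kept}}\frac{b_i^2}{q_i}a_ia_i^\top\preceq3600B^2I,\qquad\sum_{i\text{ dropped}}a_ia_i^\top\preceq3600\gamma^2I.\tag{3}$$

*Proof.* Each $\omega_i$ is convex, nonincreasing and at most $\gamma^{-2}$. In particular $0\preceq G_t\preceq I$. The expectation of $G_t$ given the earlier draws is
$$\bar G_t=\frac1K\sum_i\omega_i(a_i^\top M_ta_i)\,a_ia_i^\top.$$
For $b_i\ne0$ and $0\le x\le\tau_i$, we have $x\omega_i(x)\le\min\{b_i^2/B^2,\tau_i/\gamma^2\}$, and $\tau_i/\gamma^2=K\mu_i$. Since $a_i^\top M_ta_i\le\tau_i$, it follows that
$$\operatorname{tr}(M_t\bar G_t)\le\phi(B^2)/K\le2/K.$$

*The sampled matrices.* By (P1) and $e^{G_t}\preceq I+2G_t$, adding $G_t$ multiplies $\operatorname{tr}\exp(\sum_{t'<t}G_{t'})$ by at most $1+2\operatorname{tr}(M_tG_t)$. Therefore
$$\mathbf E\lambda_{\max}\Big(\sum_tG_t\Big)\le\ln d+2\sum_t\mathbf E\operatorname{tr}(M_tG_t)\le\ln d+\frac{4T}K.$$

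*Their conditional means.* We have $e^{-x}\le1-x/2$ on $[0,1]$. The conditional expectation of $e^{-G_t}$ is thus at most $I-\bar G_t/2\preceq e^{-\bar G_t/2}$. By (P1) and the operator monotonicity of the logarithm, the sequence $\operatorname{tr}\exp\sum_{t'\le t}(\bar G_{t'}/2-G_{t'})$ is a supermartingale starting at $d$. Jensen's inequality gives
$$\mathbf E\lambda_{\max}\Big(\sum_t(\bar G_t/2-G_t)\Big)\le\ln d.$$

Adding the two bounds shows that
$$\mathbf E\lambda_{\max}\Big(\frac KT\sum_t\bar G_t\Big)\le8+\frac{4K\ln d}T\le9.$$
By the convexity of $\omega_i$ and Markov's inequality, with probability at least $0.99$,
$$\sum_i\omega_i(\varsigma_i)\,a_ia_i^\top\preceq\frac KT\sum_t\bar G_t\preceq900I.$$

Finally, $\varsigma_i\le3q_i$. A kept row with $b_i\ne0$ thus has $\omega_i(\varsigma_i)\ge b_i^2/(4B^2q_i)$. A dropped row has $\omega_i(\varsigma_i)\ge1/(4\gamma^2)$. This proves (3). ∎

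## E Bounding by a Rademacher process

For $r>0$, let $Z(r)=\sup_{\rho(y)\le r}|\langle y,\tilde b-b\rangle|$.

**Lemma E.1.** *Suppose that a random vector $\tilde b$ satisfies $\mathbf EZ(r)\le\frac\varepsilon{3000}r\|b\|$ for every $r>0$. Then Step 5 achieves (1) with probability at least $0.95$.*

*Proof.* Put $\theta=\varepsilon/16$. We claim that with probability at least $0.95$,
$$|\langle y,\tilde b-b\rangle|\le\theta\big(\|b\|^2+\rho(y)^2\big)\quad\text{for all }y\in\mathcal H.\tag{4}$$
This is immediate if $b=0$. Otherwise, grouping the models by size gives
$$\mathbf E\sup_y\frac{|\langle y,\tilde b-b\rangle|}{\|b\|^2+\rho(y)^2}\le\sum_{l\ge0}\frac{\mathbf EZ(2^l\|b\|)}{4^{l-1}\|b\|^2}\le\frac{8\varepsilon}{3000}.$$
Markov's inequality proves the claim.

Now assume (4). For every $y\in\mathcal H$,
$$\begin{aligned}\|\hat y-b\|^2-\|y-b\|^2&=\|\hat y-\tilde b\|^2-\|y-\tilde b\|^2+2\langle\hat y-y,\tilde b-b\rangle\\&\le2\theta\big(\rho(y)^2-\rho(\hat y)^2\big)+\theta\|b\|^2+2\theta\big(2\|b\|^2+\rho(y)^2+\rho(\hat y)^2\big)\\&=4\theta\rho(y)^2+5\theta\|b\|^2.\end{aligned}$$
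Since $\|b\|^2\le2\|y-b\|^2+2\rho(y)^2$, this implies (1). ∎

**Definition E.2.** Put $\kappa=\sqrt{3n}/\gamma$. A sequence $(i_j,c_j)_{j\le m}$ of indices and real coefficients is *admissible* if
$$\frac1m\sum_jc_j^2a_{i_j}a_{i_j}^\top\preceq I\qquad\text{and}\qquad|c_j|\le\kappa\ \text{ for all }j.$$
Let $\mathcal R_m(\mathcal H)$ be the supremum, over admissible sequences and $r>0$, of
$$\frac1r\,\mathbf E_\sigma\sup_{\rho(y)\le r}\Big|\frac1m\sum_j\sigma_jc_jy_{i_j}\Big|.$$

**Lemma E.3.** *Condition on an outcome of round one that satisfies $B\le10\|b\|$ and (3). If $m\ge T$, then for every $r>0$,*
$$\mathbf EZ(r)\le C_1\big(\gamma+\mathcal R_m(\mathcal H)\big)\,r\|b\|,$$
*where the absolute constant $C_1$ does not depend on $C_0$.*

*Proof.* Let $W$ belong to $y$ as in Definition 1.1. By Cauchy–Schwarz and the second inequality in (3),
$$|\langle y,b-b^\circ\rangle|\le\|b\|\Big(\sum_{i\text{ dropped}}\|W^\top a_i\|^2\Big)^{1/2}\le60\gamma\rho(y)\|b\|.$$
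If $B=0$, then $\tilde b=b^\circ=0$ and we are done. Assume $B>0$.

Let $\Sigma=\frac1m\sum_jc_j^2a_{i_j}a_{i_j}^\top$, with the coefficients from Step 4. The first inequality in (3) says that $\mathbf E\Sigma\preceq3600B^2I$. The rule for keeping rows gives $c_j^2\le B^2/(\gamma^2q_{i_j})$. The leverage term and the uniform term of $q$ now give, respectively,
$$c_j^2\tau_{i_j}\le3KB^2\qquad\text{and}\qquad|c_j|\le\kappa B.$$
By (P2),
$$\mathbf E\lambda_{\max}(\Sigma)\le7200B^2+3KB^2\ln(d)/m\le CB^2.$$

Put $\Lambda=\max\{B,\lambda_{\max}(\Sigma)^{1/2}\}$. Then $\mathbf E\Lambda\le CB$, and $(i_j,c_j/\Lambda)_j$ is admissible for every outcome of round two. Since $\mathbf E\tilde b=b^\circ$, symmetrization gives
$$\mathbf E\sup_{\rho(y)\le r}|\langle y,\tilde b-b^\circ\rangle|\le2\,\mathbf E\sup_{\rho(y)\le r}\Big|\frac1m\sum_j\sigma_jc_jy_{i_j}\Big|\le2r\,\mathcal R_m(\mathcal H)\,\mathbf E\Lambda.$$
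Adding the bound on $\langle y,b-b^\circ\rangle$ finishes the proof. ∎

## F Bounding the entropy

Fix an admissible sequence and write $\|y\|_c^2=\frac1m\sum_jc_j^2y_{i_j}^2$. For every matrix $W$, admissibility gives
$$\frac1m\sum_jc_j^2\|W^\top a_{i_j}\|^2\le\|W\|_F^2.\tag{5}$$
In particular, $\|y\|_c\le\rho(y)$ for every model.

**Lemma F.1.** *If $\mathcal H$ has pseudo-dimension at most $\Delta$, where $\Delta\ge1$, then $\mathcal R_m(\mathcal H)\le C\sqrt{\Delta\ln(2d)/m}$.*

*Proof.* Models of size at most $r$ have the envelope $F_i=r\sqrt{\tau_i}$. Taking $W=I$ in (5) gives $\|F\|_c\le r\sqrt d$. By (P4), these models have a $\|\cdot\|_c$-cover of radius $ur$ with at most $(2\sqrt d/u)^{C\Delta}$ elements. By (5), they lie in the ball of radius $r$. Apply (P3) with $\alpha=0$. ∎

Define
$$E_1(\varepsilon)=\varepsilon^{-2},\qquad E_2(\varepsilon)=\varepsilon^{-2}\log^2(1/\varepsilon),\qquad E_k(\varepsilon)=\varepsilon^{-k}\quad(k\ge3).$$

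**Lemma F.2.** *Let $\mathcal L_k$ be the class of $k$-index models with all links allowed. Then $\mathcal R_m(\mathcal L_k)\le\gamma$ whenever*
$$m\ge C_k\big(d/\varepsilon^2+E_k(\varepsilon)\log(n/\varepsilon)\big).$$

*Proof.* If $f$ is a link and $\lambda>0$, then $z\mapsto\lambda f(z/\lambda)$ is a link too. Hence $\mathcal L_k$ is closed under scaling, with $\rho$ scaling accordingly, and we may take $r=1$.

Fix $0<u\le1$. Choose a $u$-net of the Frobenius unit ball of $d\times k$ matrices, with at most $(3/u)^{dk}$ elements. By (5), replacing $W$ by its nearest net point moves a model by at most $u$ in $\|\cdot\|_c$.

Next we cover the links. Let $S=1+\lceil\log_2\kappa\rceil=O(\log(n/\varepsilon))$. For each radius $R=1,\frac12,\dots,2^{1-S}$, take a cover of radius $uR/2$ from (P5). Given $f$, choose one approximant for each radius. At a point $z$, use the approximant of the smallest of these balls that contains $z$. This yields at most $\exp(C_kSu^{-k})$ functions, and one of them, $f'$, satisfies
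$$|f(z)-f'(z)|\le u\max\{\|z\|,1/\kappa\}\qquad\text{for }\|z\|\le1.$$

For $W$ in the net, all points $W^\top a_i$ lie in the unit ball. By (5) and $|c_j|\le\kappa$, replacing $f$ by $f'$ moves the model by at most $\sqrt2\,u$. Thus
$$\ln N(3u)\le dk\ln(3/u)+C_kSu^{-k}.$$
Apply (P3) with $\alpha$ a small constant multiple of $\gamma$ to get
$$\mathcal R_m(\mathcal L_k)\le\frac\gamma2+\frac{C_k}{\sqrt m}\Big(\sqrt d+\sqrt S\int_\alpha^1u^{-k/2}\,du\Big).$$
The integral is $O(1)$ for $k=1$, $O(\log(1/\varepsilon))$ for $k=2$, and at most $C_k\varepsilon^{1-k/2}$ for $k\ge3$. The claim follows. ∎

## G Proof of the main theorem

**Theorem G.1.** *Let $\mathcal H$ be a model class. If $m\ge T$ and $\mathcal R_m(\mathcal H)\le\gamma$, then the algorithm learns $\mathcal H$ in two rounds from at most $2T+m$ labels. In particular, a class of pseudo-dimension $\Delta$ is learned from $O(\varepsilon^{-2}(d+\Delta)\log(2d))$ labels.*

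*Proof.* Set $C_0=6000C_1$. By Lemmas D.1 and D.2, round one satisfies the assumptions of Lemma E.3 with probability at least $0.97$. Condition on such an outcome. Then
$$\mathbf EZ(r)\le2C_1\gamma r\|b\|=\frac\varepsilon{3000}r\|b\|\qquad\text{for all }r>0.$$
By Lemma E.1, the output satisfies (1) with conditional probability at least $0.95$. The overall success probability exceeds $0.9$.

The indices of round one do not depend on any label, and those of round two depend only on round one. The last statement follows from Lemma F.1 and $T=O(\varepsilon^{-2}d\log(2d))$. ∎

## H Application to multi-index models

**Theorem H.1.**

(a) *For every known link, $k$-index models can be learned in one round from $O(dk/\varepsilon^2)$ labels.*

(b) *For every family of links, $k$-index models can be learned in two rounds from at most*
$$C_k\big(\varepsilon^{-2}d\log(2d)+E_k(\varepsilon)\log(n/\varepsilon)\big)$$
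*labels.*

(c) *The bound in (b) also holds for all finite sums $y=\sum_ly^{(l)}$ of such models, with size $\rho(y)=\sum_l\rho(y^{(l)})$.*

*Proof.* (a) Draw $i_1,\dots,i_m$ independently from $\mu$. Set $c_j=b_{i_j}/\mu_{i_j}$ and $\tilde b=\frac1m\sum_jc_je_{i_j}$, and perform Step 5. Then $\mathbf E\tilde b=b$ and $\mathbf E[c_j^2\tau_{i_j}]=d\|b\|^2$.

Symmetrization costs a factor two. Removing the absolute value costs another factor two, because $0$ is a model. Omit the terms with $c_j=0$, and apply (P6) with $h_j(z)=c_jf(z/c_j)$ and $z_j=c_jW^\top a_{i_j}$. This gives
$$\mathbf EZ(r)\le\frac{4\sqrt2\,r}m\,\mathbf E\Big\|\sum_jc_ja_{i_j}(\sigma_{j1},\dots,\sigma_{jk})\Big\|_F\le4\sqrt2\,r\|b\|\sqrt{\frac{dk}m}.$$
Lemma E.1 applies once $m\ge Cdk/\varepsilon^2$.

(b) The class is contained in $\mathcal L_k$, so its complexity is at most $\mathcal R_m(\mathcal L_k)$. Apply Lemma F.2 and Theorem G.1.

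(c) Let $y^{(l)}$ have first-layer matrix $W_l$ and size $\rho_l$, and discard the summands of size zero. With $\rho=\sum_l\rho_l$, Cauchy–Schwarz gives
$$y_i^2\le\sum_l\frac\rho{\rho_l}\|W_l^\top a_i\|^2.$$
The concatenation of the matrices $\sqrt{\rho/\rho_l}\,W_l$ has Frobenius norm $\rho$. Hence the sums form a model class.

Moreover, $y/\rho$ is a convex combination of the vectors $y^{(l)}/\rho_l$, which are models of size one in $\mathcal L_k$. The absolute value of a linear functional has the same supremum over a set and over its convex hull. The complexity of the class of sums is therefore at most $\mathcal R_m(\mathcal L_k)$, and we conclude as in (b). ∎
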